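# The frog model with drift without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg characterised transience of the Brownian frog model with drift when the Poisson intensity of sleeping frogs is increasing, and showed that his test fails without monotonicity. We give a necessary and sufficient integral test for every locally finite intensity measure. We also estimate the tail of the rightmost visited point, uniformly in the intensity and with a sharp leading term. We then extend the test to deterministic configurations, to position-dependent and random drifts, and to the lattice. For i.i.d. drifts, the extended test holds for all intensities exactly when the drifts are bounded away from zero. For arbitrary drifts we give a capacity criterion.

## 1. Introduction

One active frog starts at the origin. Sleeping frogs lie in $(0,\infty)$, finitely many in each bounded set. Active frogs move independently with a leftward drift and wake every frog they meet. On $\mathbb R$ they perform Brownian motions $B_t-\lambda t$. On $\mathbb Z$, a frog that starts at $j$ performs a nearest-neighbour walk that steps left with probability $p_j\in(\frac12,1)$, and we put $\rho_j=(1-p_j)/p_j$. The model is *transient* if almost surely only finitely many frogs visit the origin.

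### 1.1 Previous results

Rosenberg [R1] considered a Poisson configuration on $\mathbb R$ with a nonzero **nondecreasing** density $f$. He proved that the model is transient if and only if
$$\int_0^\infty f(t)e^{-f(t)/2\lambda}\,dt=\infty. \tag{1}$$
He also proved a lattice analogue, and gave non-monotone counterexamples to both tests.

In [R2] he treated independent numbers $\eta_j$ of frogs at the sites $j\ge1$ of $\mathbb Z$. Put
$$u_n=\prod_{j=1}^{n-1}\mathbb E\big[(1-\rho_j^{\,n-j})^{\eta_j}\big]. \tag{2}$$
If the $\eta_j$ are **stochastically nondecreasing** and the $p_j$ are **nonincreasing**, the model is transient if and only if $\sum u_n=\infty$.

To my knowledge these are the best sharp results for inhomogeneous models. Without monotonicity, sufficient conditions appear in [BMZ] and, for the closely related firework process, in [JMZ, BZ]. The homogeneous firework process is solved in [JMZ, GGJR].

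### 1.2 Arbitrary intensities

Let the sleeping frogs form a Poisson process whose intensity $\mu$ is any Borel measure on $(0,\infty)$ that is finite on bounded sets. Atoms are allowed. Let all frogs have drift $\lambda>0$, and put
$$\theta=2\lambda,\qquad m(t)=\int_{(0,t)}e^{-\theta(t-u)}\mu(du),\qquad \varphi(x)=\frac{x}{e^x-1},\quad\varphi(0)=1.$$
Let $\tau\le\infty$ be the supremum of the points ever visited by an active frog, and let $H(T)=-\log\mathbb P(\tau>T)$.

**Theorem 1.** *For every $\mu$ and $\lambda$, the model is transient if and only if*
$$\int_0^\infty(1+m(t))\,e^{-m(t)}\,dt=\infty. \tag{3}$$
*More precisely, the following hold for all $T\ge 0$.*

1. *$H(T)=\theta\int_0^Th(t)\,dt$ for a function $h$ with $e^{-m}\le h\le\varphi(m)$.*
2. $\displaystyle\Big|H(T)-\theta\int_0^Tme^{-m}\,dt\Big|\le1+158\,\theta\int_0^Te^{-m}\,dt.$
3. *With $I(T)=\theta\int_0^T(1+m)e^{-m}\,dt$,*
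$$e^{-I(T)}\le\mathbb P(\tau>T)\le e^{-(I(T)-1)/160}.$$

In particular, if the model is transient and $m(t)\to\infty$, then $H(T)\sim\theta\int_0^Tme^{-m}\,dt$. These estimates go beyond [R1] even for monotone densities. The numerical constants are not optimised.

### 1.3 Other configurations and drifts

Give every frog its trajectory in advance, whether or not it is ever woken. Let $G$ be the expected number of initially occupied points $x>0$ that are not reached by the trajectory of any frog starting in $(0,x)$.

**Theorem 2.** *Suppose that there are almost surely infinitely many frogs, and that the configuration is of one of the following types.*

* **(C1)** *A Poisson process with an arbitrary intensity measure, finite on bounded sets.*
* **(C2)** *Independent numbers of frogs at the sites of a deterministic locally finite set, each number $\eta$ satisfying $\mathbb P(\eta\ge k+l)\le\mathbb P(\eta\ge k)\mathbb P(\eta\ge l)$ for all integers $k,l\ge0$.*

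*Suppose that the motion is of one of the following types, where $\kappa<\infty$ is a constant.*

* **(M1)** *A frog starting at $x$ performs Brownian motion with drift $\lambda(x)>0$, where $\lambda$ is measurable and $\lambda(y)\le\kappa\lambda(x)$ for $x\le y$.*
* **(M2)** *The frogs perform Brownian motions with i.i.d. drifts, bounded below by a positive constant.*
* **(M3)** *The frogs live on $\mathbb Z$, and $p_j-\frac12\le\kappa(p_i-\frac12)$ for $i\le j$.*

*Then the model is transient if and only if $G=\infty$. In case (M3), if $\inf p_j>\frac12$, this is also equivalent to $\sum u_n=\infty$.*

Type (C2) includes every deterministic configuration, and binomial, Poisson and geometric numbers with arbitrary site-dependent parameters. Conditions (M1) and (M3) hold for nonincreasing drifts, and for arbitrarily oscillating drifts between two positive constants.

The quantity $G$ is explicit. On $\mathbb Z$ it equals $\sum_n\mathbb P(\eta_n\ge1)u_n$. In case (C1), let $q(u,x)$ be the probability that a frog from $u$ reaches $x$. Then
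$$G=\int\exp\Big(-\int_{(0,x)}q(u,x)\,\mu(du)\Big)\,\tilde\mu(dx), \tag{4}$$
where $\tilde\mu$ is $\mu$ with the mass $a$ of each atom replaced by $1-e^{-a}$. This follows from the Mecke formula for the diffuse part and from independence for the atoms.

For example, the lattice model of [R1] has constant $\rho$ and $\eta_j\sim\mathrm{Poisson}(f(j))$. For any $f\ge0$ with $\sum f(j)=\infty$, it is transient if and only if
$$\sum_n\exp\Big(-\sum_{j<n}\rho^{n-j}f(j)\Big)=\infty.$$

Some hypothesis is needed on both the motion and the configuration.

**Theorem 3.**

1. *Let the frogs perform Brownian motions with i.i.d. drifts of law $\nu$ on $(0,\infty)$. The equivalence "transient $\iff G=\infty$" holds for every Poisson intensity of infinite mass if and only if $\inf\operatorname{supp}\nu>0$.*
2. *On $\mathbb Z$, for every constant $p\in(\frac12,1)$, there are independent $\eta_j\ge1$ for which $G=\sum u_n=\infty$ but the model is not transient.*

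Theorem 4, in Section 6, gives a less explicit criterion that covers these cases too. It applies in particular to the whole model of [R2], with both monotonicity assumptions removed.

### 1.4 Method and credit

The reduction to a covering by intervals is standard [BMZ, R1]. So is the first-moment argument for non-transience, and $m$ already appears in [R1]. The difficulty is the converse, where [R1, R2] use a monotone coupling. We use the following observation instead. Given that the front has passed $s$, reveal the frogs from left to right, and stop at the first one that passes $s$. The conditioning has no further effect on the unrevealed frogs.

The representation (6) below shows that the bare dichotomy (3) is a Poisson counterpart of Klass's form of the Robbins–Siegmund test for maxima of i.i.d. variables [Kl]. We do not use that theorem. Theorem 4 applies the capacity method of Kahane [Ka] and Benjamini–Pemantle–Peres [BPP].

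## 2. Reduction to intervals

Number the frogs so that their starting points are $0=x_0<x_1\le x_2\le\cdots$. On $\mathbb R$, let $r_i$ be the maximum of the trajectory of frog $i$. On $\mathbb Z$, let $r_i$ be that maximum plus one. Then $x_i<r_i<\infty$ almost surely.

Given the starting points, the $r_i$ are independent, and the law $P_{x_i}$ of $r_i$ depends only on $x_i$. By the gambler's ruin formulas,
$$P_x(r>x+v)=e^{-2\lambda v}\ \text{ on }\mathbb R,\qquad P_j(r>j+k)=\rho_j^k\ \text{ on }\mathbb Z,$$
for real $v\ge0$ and integer $k\ge0$.

Say that frog $i$ *covers* the open interval $(x_i,r_i)$. Let $\tau$ be the smallest positive point covered by no frog, with $\tau=\infty$ if there is none. On $\mathbb R$, almost surely the $r_i$ are distinct and none of them is a starting point.

By induction from the left, exactly the frogs with $x_i<\tau$ become active. On $\mathbb R$ this $\tau$ is therefore the one defined in Section 1.2. Every active frog tends to $-\infty$, and so visits the origin. Hence
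$$\text{the model is transient}\iff\mathbb P(\tau=\infty)=0. \tag{5}$$

Call $t>0$ *vacant* if no frog $i\ge1$ covers it. Then $G$ is the expected number of distinct starting points that are vacant.

## 3. Proof of Theorem 1

Rescale space so that $\theta=1$.

### 3.1 The process conditioned on survival

Put $M(t)=e^tm(t)=\int_{(0,t)}e^u\mu(du)$. This function is nondecreasing and left-continuous. Hence $x(z)=\sup\{t\ge0:M(t)\le z\}$ satisfies $x(z)<t\iff z<M(t)$.

Let $\Pi$ be a Poisson process on $(0,\infty)^2$ with intensity $dz\,e^{-r}dr$. The pairs $(x(z),r)$ with $(z,r)\in\Pi$ and $r>x(z)$ form a Poisson process with intensity $\mu(dx)e^{-(r-x)}\mathbf 1_{r>x}\,dr$. We may therefore take them to be the pairs $(x_i,r_i)$, $i\ge1$. Let $r_0$ be an independent $\mathrm{Exp}(1)$ variable. The number of frogs covering $t>0$ is
$$Y_t=\mathbf 1_{r_0>t}+\Pi\big((0,M(t))\times(t,\infty)\big). \tag{6}$$

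**Lemma 1.** *For each $s\ge0$ there is a random variable $A_s$ with the following properties.*

*(a) On $\{\tau>s\}$ we have $0\le A_s\le m(s)$. Moreover*
$$\mathbb E[A_s\mid\tau>s]\le1,\qquad \mathbb E[e^{A_s}\mid\tau>s]\le e^{m(s)}\varphi(m(s)).$$

*(b) Let $t\ge s$. Given $\{\tau>s\}$ and $A_s$, the variable $Y_t$ is the sum of independent variables with laws $\mathrm{Bernoulli}(e^{-(t-s)})$ and $\mathrm{Poisson}(m(t)-e^{-(t-s)}A_s)$.*

*Proof.* List the numbers $e^{-s}z$, for $(z,r)\in\Pi$ with $r>s$, as $\Gamma_1<\Gamma_2<\cdots$. They form a unit-rate Poisson process, and the corresponding overshoots $r-s$ are independent $\mathrm{Exp}(1)$ marks. This marked process is independent of the $\sigma$-field $\mathcal G$ generated by $r_0$ and the points of $\Pi$ with $r\le s$. Put $A_s=0$ if $r_0>s$, and $A_s=\Gamma_1$ otherwise.

If $r_0>s$, then $\tau>s$ regardless of $\Pi$. On this event (b) follows from (6) and the lack of memory of $r_0$.

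Suppose that $r_0\le s$. Let $u_*$ be the first positive point not covered by a frog with $r_i\le s$. Then $u_*\le s$, and $u_*$ is $\mathcal G$-measurable. We have $\tau>s$ exactly when some frog with $r_i>s$ starts to the left of $u_*$. Equivalently,
$$\Gamma_1<\beta:=e^{-s}M(u_*),\qquad\text{where }\beta\le m(s).$$
So, given $\mathcal G$ and $\{\tau>s\}$, the variable $A_s$ is $\mathrm{Exp}(1)$ conditioned to lie in $(0,\beta)$. Its mean is at most $1$, and the mean of $e^{A_s}$ is $\beta/(1-e^{-\beta})$. The function $x/(1-e^{-x})=e^x\varphi(x)$ is increasing and at least $1$. Together with the case $r_0>s$, this proves (a).

Finally, condition on $\mathcal G$ and $\Gamma_1$, which determine whether $\tau>s$. The overshoot of the first point is still $\mathrm{Exp}(1)$. The other points with $r>s$ form an independent Poisson process on $\{z>e^s\Gamma_1,\ r>s\}$ with the original intensity. By (6), this proves (b) when $r_0\le s$. ∎

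For $s<t$ put
$$g(s,t)=m(t)-e^{-(t-s)}m(s)=\int_{[s,t)}e^{-(t-u)}\mu(du)\ge0.$$

**Lemma 2.** *Let $S(s)=\mathbb P(\tau>s)$ and $h(s)=\mathbb P(Y_s=1\mid\tau>s)$. Then $\mathbb P(\tau\in ds)=S(s)h(s)\,ds$ on $(0,\infty)$. For fixed $t$ and $s\in(0,t)$,*
$$\mathbb P(\tau\in ds,\ Y_t=1)=S(s)h(s)\,g(s,t)e^{-g(s,t)}\,ds.$$

*Proof.* Let $C_i(s)$ be the event that $x_i<s$, that $(0,x_i]$ is covered, and that no frog other than $i$ covers $s$. This event does not involve $r_i$, and $\tau=r_i$ exactly when $C_i(r_i)$ holds.

Condition on all starting points and on all $r_j$ with $j\ne i$. The density of $r_i$ at $s>x_i$ is $e^{-(s-x_i)}$, which is also the probability that $r_i>s$. Hence
$$\mathbb P(\tau=r_i\in ds)=\mathbb P(C_i(s),\ r_i>s)\,ds.$$
A finite $\tau$ equals exactly one $r_i$, and the events on the right partition $\{\tau>s,Y_s=1\}$. Summing over $i$ gives the first formula.

On $\{\tau=s\}$, the variable $Y_t$ equals the number $N_{s,t}$ of frogs that start in $[s,t)$ and cover $t$. This number does not involve $r_i$ when $x_i<s$. The same computation therefore gives the density $\mathbb P(\tau>s,Y_s=1,N_{s,t}=1)$. Now $N_{s,t}$ is Poisson with mean $g(s,t)$. It is independent of the frogs starting in $[0,s)$, and these determine $\{\tau>s,Y_s=1\}$. ∎

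Since $S(s)\ge e^{-s}>0$, Lemma 2 gives $H(T)=\int_0^Th$. Lemma 1(b) with $s=t$ gives
$$h(t)=e^{-m(t)}\,\mathbb E[e^{A_t}\mid\tau>t].$$
Part 1 of the theorem now follows from Lemma 1(a). We also record the elementary bounds
$$\tfrac12(1+x)e^{-x}\le\varphi(x)\le(1+x)e^{-x}. \tag{7}$$
In particular $H(T)\le I(T)$.

### 3.2 The matching lower bound

Fix $t>0$, and put $K=\min(t,m(t))$ and $s_0=t-K$. Apply Lemma 1 at $s_0$, keeping only the case in which the Bernoulli variable is $0$ and the Poisson variable is $1$. Writing $m=m(t)$, we get
$$\begin{aligned}
\mathbb P(Y_t=1\mid\tau>s_0)&\ge(1-e^{-K})\,e^{-m}\,\mathbb E[m-e^{-K}A_{s_0}\mid\tau>s_0]\\
&\ge(m-1-me^{-K})e^{-m}\\
&\ge(m-2)e^{-m}-e^{-t}.
\end{aligned}$$
The last step uses $e^{-K}\le e^{-m}+e^{-t}$ and $me^{-m}\le1$.

On the other hand, Lemma 2 gives
$$\mathbb P(\tau>s_0,\ Y_t=1)=S(t)h(t)+\int_{s_0}^tS(s)h(s)\,g(s,t)e^{-g(s,t)}\,ds.$$
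Divide by $S(s_0)$, and use part 1, (7) and the monotonicity of $S$. This yields
$$h(t)\ge(m(t)-2)e^{-m(t)}-e^{-t}-\int_{s_0}^tD(s,t)\,ds, \tag{8}$$
where
$$D(s,t)=(1+m(s))\,g(s,t)\,e^{-m(s)-g(s,t)}.$$

To bound $D$, let $v=t-s\in(0,m(t)]$, and put
$$\ell=\min(m(s),m(t)),\qquad L=\max(m(s),m(t)),\qquad d=L-e^{-v}m(s).$$
Then $g\le d$, $\ m(s)+g=\ell+d$, and $d\ge(1-e^{-v})L$. Since $de^{-d}\le e^{-d/2}$,
$$D(s,t)\le(1+m(s))\,e^{-d/2}e^{-\ell}.$$
There are two cases.

* If $v\le1$, then $g\ge0$ gives $m(s)\le e\ell$. Also $d\ge v\ell/2$. So $D\le e(1+\ell)e^{-v\ell/4}e^{-\ell}$.
* If $v>1$, then $d\ge L/2$ and $L\ge v$. So $D\le(1+L)e^{-L/4}e^{-\ell}\le8e^{-v/8}e^{-\ell}$.

Define
$$k(x,v)=e^{-x}\Big(e(1+x)e^{-vx/4}\mathbf 1_{v\le1}+8e^{-v/8}\Big).$$
Then $\int_0^\infty k(x,v)\,dv\le(5e+64)e^{-x}\le78e^{-x}$. Because $\ell$ is one of $m(s)$ and $m(t)$,
$$D(s,t)\le k(m(s),t-s)+k(m(t),t-s).$$
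By Tonelli's theorem, the last integral in (8), integrated over $t\in(0,T)$, is at most $156\int_0^Te^{-m}$. Hence
$$H(T)\ge\int_0^Tme^{-m}\,dt-158\int_0^Te^{-m}\,dt-1.$$
Together with $H\le I$, this proves part 2.

By part 1, $\int_0^Te^{-m}\le H(T)$. Therefore
$$I(T)\le H(T)+1+159\int_0^Te^{-m}\,dt\le160H(T)+1,$$
which completes part 3. Letting $T\to\infty$ and using (5) gives the test (3). ∎

### 3.3 Consequences

We return to general $\theta$ and take $\mu(dt)=f(t)\,dt$.

**Rosenberg's theorem.** The function $\varphi$ is convex and decreasing. The number $m(t)$ is an average of the values $f(u)/\theta$, with weights $\theta e^{-\theta(t-u)}du$, and of the value $0$, with weight $e^{-\theta t}$. Jensen's inequality gives
$$\theta\int_0^\infty\varphi(m)\,dt\le1+\theta\int_0^\infty\varphi(f/\theta)\,dt.$$
If $f$ is nondecreasing, then $m\le f/\theta$, so also $\int\varphi(m)\ge\int\varphi(f/\theta)$. By (7), the test (3) thus reduces to (1) for nonzero nondecreasing $f$.

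**The critical examples of [R1].** Let $f(t)=\theta\big(\log(1+t)+b\log\log(e+t)\big)$ with $b\ge0$. Integration by parts gives $m(t)=f(t)/\theta+O(1/t)$. The cases $b=0$ and $b=2$ are shown to be transient in [R1]. Part 2 gives their tails:
$$\mathbb P(\tau>T)=e^{-\lambda(\log T)^2+O(\log T)}\quad(b=0),\qquad \mathbb P(\tau>T)\asymp(\log T)^{-2\lambda}\quad(b=2).$$

**A phase transition that (1) misses.** Let $f(t)=c(1+\sin t)\log(1+t)$. The integral (1) diverges for every $c>0$, because the $k$th zero of $f$ contributes order $(\log k)^{-1/2}$. On the other hand, for a constant phase $\alpha$,
$$m(t)=c\Big(\frac1\theta+\frac{\sin(t-\alpha)}{\sqrt{1+\theta^2}}\Big)\log t+O(1).$$
Put $c_*=\big(\theta^{-1}-(1+\theta^2)^{-1/2}\big)^{-1}$. If $c>c_*$, the integral in (3) converges. If $c\le c_*$, then $m\le\log k+O(1)$ on an interval of length $(\log k)^{-1/2}$ around the $k$th minimum of $\sin(t-\alpha)$, so the integral diverges. The model is therefore transient exactly when $c\le c_*$.

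## 4. Proof of Theorem 2

We prove a general statement about the intervals of Section 2, under two hypotheses.

**(N)** For each $k$, conditionally on $x_1,\dots,x_k$, the multiset $\{x_i:i>k\}$ can be coupled to be contained in a copy of the unconditioned multiset $\{x_i:i\ge1\}$.

**(B)** There are $\delta>0$ and $0=t_0<t_1<\cdots\to\infty$ such that, for all $n$ and all possible starting points $x$,
$$P_x(r>t_{n+1})\le(1-\delta)P_x(r>t_n)\quad\text{if }x<t_n, \tag{B1}$$
$$P_x(r\ge t_{n+1})\ge\delta\quad\text{if }t_n\le x<t_{n+1}. \tag{B2}$$

Let $E_n$ be the event that $[t_n,t_{n+1})$ contains a vacant point.

**Proposition.** *Assume (N) and (B). Assume also that there are almost surely infinitely many frogs, and that $P_0(r>t)>0$ for all $t$. Then the following are equivalent:*

*(i) $G=\infty$; (ii) $\sum_n\mathbb P(E_n)=\infty$; (iii) $\tau<\infty$ almost surely.*

*Proof.* Call frog $i\ge1$ a *leader* if $r_j\le x_i$ for all $1\le j<i$. Every leader starts at a vacant point, and every vacant starting point carries exactly one leader. So $G$ is the expected number of leaders.

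*(i) ⇒ (ii).* Fix $n$. The events
$$\{i\text{ is a leader},\ x_i\in[t_n,t_{n+1}),\ r_i\ge t_{n+1}\},\qquad i\ge1,$$
are disjoint and contained in $E_n$. Whether $i$ is a leader does not depend on $r_i$. By (B2), the expected number of leaders in $[t_n,t_{n+1})$ is therefore at most $\mathbb P(E_n)/\delta$. Now sum over $n$.

*(ii) ⇒ (iii).* Fix $n\ge1$. Split the event $\{\tau>t_n\}$ according to the least index $k\ge0$ of a frog covering $t_n$. The $k$th part is $C_k\cap\{r_k>t_n\}$, where
$$C_k=\{x_k<t_n,\ (0,x_k]\text{ is covered},\ r_j\le t_n\text{ for all }j<k\}.$$
The event $C_k$ is determined by $x_0,\dots,x_k,r_0,\dots,r_{k-1}$. Condition on these variables, on $C_k$, and on $r_k>t_n$.

By (B1), $r_k\le t_{n+1}$ with probability at least $\delta$. The frogs $i>k$ are conditionally independent of $r_k$, and their conditional law is their law given $x_1,\dots,x_k$ alone. By (N), their intervals can be coupled to form a subfamily of a copy of the unconditioned family $\{(x_i,r_i):i\ge1\}$. So, with probability at least $\mathbb P(E_{n+1})$, they leave some point of $[t_{n+1},t_{n+2})$ uncovered.

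If both events occur, no frog covers that point. Hence
$$\mathbb P(\tau>t_{n+2})\le\mathbb P(\tau>t_n)\big(1-\delta\,\mathbb P(E_{n+1})\big).$$
Multiplying these inequalities for $1\le n\le N-2$ gives
$$\mathbb P(\tau>t_N)^2\le\mathbb P(\tau>t_{N-1})\,\mathbb P(\tau>t_N)\le\exp\Big(-\delta\sum_{n=2}^{N-1}\mathbb P(E_n)\Big).$$
Under (ii) the right side tends to $0$.

*(iii) ⇒ (i).* Suppose $G<\infty$. Then for some $T$, with positive probability, no starting point beyond $T$ is vacant. Independently, $r_0>T$ with positive probability. On the intersection, every $x_i$ with $i\ge1$ is covered by an earlier frog. By induction $(0,x_i]$ is covered for every $i$, and so $\tau=\infty$. ∎

It remains to check (N) and (B) in the cases of Theorem 2.

**(C1) implies (N).** Write $x_i=\psi(\Gamma_i)$, where the $\Gamma_i$ are the points of a unit-rate Poisson process and $\psi$ is the generalised inverse of $t\mapsto\mu((0,t))$. Given $\Gamma_1,\dots,\Gamma_k$, the later points form a unit-rate Poisson process on $(\Gamma_k,\infty)$. Adding an independent one on $(0,\Gamma_k]$ gives the required coupling.

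**(C2) implies (N).** Suppose that frog $k$ is the $l$th frog at site $y$. The conditioning fixes the numbers at earlier sites and says that $\eta_y\ge l$. Later sites are unaffected. By hypothesis, $\eta_y-l$ given $\eta_y\ge l$ is stochastically dominated by $\eta_y$.

**(M1) implies (B).** Put $w(t)=\inf_{0\le x\le t}2\lambda(x)$, so that $2\lambda(t)/\kappa\le w(t)\le2\lambda(0)$. Let $t_{n+1}=t_n+1/w(t_n)$; then $t_n\to\infty$. For $x<t_n$ we have $2\lambda(x)\ge w(t_n)$, so the ratio of the two probabilities in (B1) is at most $e^{-1}$. For $x\ge t_n$ we have $2\lambda(x)\le\kappa w(t_n)$, so the probability in (B2) is at least $e^{-\kappa}$.

**(M2) implies (B).** Let the drift be $\Lambda\ge\lambda_0>0$, and take $t_n=n$. Here $P_x(r>x+v)=F(v):=\mathbb Ee^{-2\Lambda v}$. We have $F(v+1)\le e^{-2\lambda_0}F(v)$ and $F(1)>0$, which give (B1) and (B2).

**(M3) implies (B).** Put $a_j=2p_j-1$, so that $1-2a_j\le\rho_j\le e^{-a_j}$. Define
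$$b_n=\min_{i\le t_n}a_i,\qquad \ell_n=\lceil1/(4\kappa b_n)\rceil,\qquad t_{n+1}=t_n+\ell_n.$$
For $x<t_n$, the ratio in (B1) is $\rho_x^{\ell_n}\le e^{-1/(4\kappa)}$. For $t_n\le x<t_{n+1}$ we have $a_x\le\kappa b_n$. The probability in (B2) is then at least
$$\rho_x^{\ell_n-1}\ge1-2a_x(\ell_n-1)\ge\tfrac12.$$

Finally, if $\inf p_j>\frac12$, then (B) also holds with $t_n=n$ and $\delta=1-\sup\rho_j$. In this case $E_n$ is the event that $n$ is vacant, for $n\ge1$. So $\mathbb P(E_n)=u_n$, and (ii) reads $\sum u_n=\infty$. By (5), Theorem 2 follows. ∎

## 5. Proof of Theorem 3

**Part 1.** Sufficiency is contained in Theorem 2. Suppose that $\inf\operatorname{supp}\nu=0$, and let $F(v)=\int e^{-2\lambda v}\nu(d\lambda)$. Then $F(v)\to0$ as $v\to\infty$. For any $\varepsilon,L>0$,
$$F(v+L)\ge e^{-2\varepsilon L}\big(F(v)-e^{-2\varepsilon v}\big),\qquad e^{-2\varepsilon v}=o(F(v)).$$
Hence $F(v+L)/F(v)\to1$ for each fixed $L$.

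We construct a purely atomic $\mu$ inductively, starting with $y_1=1$ and $\mu((0,1))=0$. Suppose that $y_n$ and the restriction of $\mu$ to $(0,y_n)$ have been chosen. Put $k_n=(n+1)^4$, and choose $d_n\ge1$ with $k_nF(d_n)\le1$. Then choose $v_n>0$ so large that
$$\mu((0,y_n))F(v_n)\le1,\qquad F(v_n)\le2F(v_n+k_nd_n).$$
Set $y_{n+1}=y_n+v_n+k_nd_n$. On $[y_n,y_{n+1})$, let $\mu$ consist of

* an atom of mass $2\log(n+1)/F(y_{n+1}-y_n)$ at $y_n$, and
* unit atoms at $y_n+v_n+jd_n$, for $0\le j<k_n$.

Some frog from $y_n$ covers $y_{n+1}$ with probability $1-(n+1)^{-2}$. These events are independent of each other and of $\{r_0>1\}$. Hence $\mathbb P(\tau=\infty)>0$.

At each of the $k_n$ unit atoms, the inner integral in (4) is at most $1+4\log(n+1)+1$. The three terms come from $(0,y_n)$, from $y_n$, and from the other unit atoms. Therefore
$$G\ge\sum_nk_n(1-e^{-1})e^{-2}(n+1)^{-4}=\infty.$$

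**Part 2.** Let $\rho=(1-p)/p$, and $y_n=n^3$ for $n\ge2$. Let $\eta_{y_n}$ equal $1$ with probability $n^{-2}$, and $\lceil n\rho^{-(y_{n+1}-y_n)}\rceil$ otherwise. Put one frog at every other positive site.

The probability that no frog from $y_n$ reaches $y_{n+1}$ is at most $n^{-2}+e^{-n}$. These bounds are summable and less than $1$, and the events are independent. So the model is not transient.

Now let $y_n+n\le j<y_{n+1}$, and condition on $\eta_{y_n}=1$. With probability at least $c=\prod_{i\ge1}(1-\rho^i)>0$, none of the first frogs at the sites $1,\dots,j-1$ reaches $j$. The remaining frogs to the left of $j$ are independent of these. The expected number of them that reach $j$ is at most
$$\sum_{2\le k<n}k\rho^{\,j-y_{k+1}}\le n^2\rho^n.$$
Thus $u_j\ge c/(2n^2)$ for large $n$. There are at least $3n^2$ such $j$ for each $n$, so $G=\sum u_j=\infty$. ∎

## 6. Arbitrary drifts and arbitrary independent numbers

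Let the configuration be Poisson, or let it consist of independent finite numbers of frogs, with any laws, at a deterministic locally finite set of sites. The leftward drifts may depend on the starting point in any measurable way. They may also be random, independently from frog to frog.

Let $\mathbb D$ be the set of positive rationals on $\mathbb R$, and the set of positive integers on $\mathbb Z$. For $s\le t$ in $\mathbb D$, define
$$\mathcal K(s,t)=\mathcal K(t,s)=\frac1{\mathbb P(r_i\le t\text{ for all }i\ge1\text{ with }x_i<s)}<\infty.$$
In the Poisson case this equals $\exp\int_{(0,s)}q(u,t)\,\mu(du)$. In the setting of (2) it equals $\prod_{j<s}\big(\mathbb E[(1-\rho_j^{t-j})^{\eta_j}]\big)^{-1}$. For $B\subset\mathbb D$ put
$$\operatorname{Cap}(B)=\Big(\inf_\sigma\sum_{s,t}\mathcal K(s,t)\sigma(s)\sigma(t)\Big)^{-1},$$
where $\sigma$ runs over the finitely supported probability measures on $B$.

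**Theorem 4.** *The limit $\lim_{T\to\infty}\operatorname{Cap}(\mathbb D\cap[T,\infty))$ is at least $\frac12$ if the model is transient, and is $0$ otherwise.*

*Proof.* We follow the argument of [BPP]. Let $V_t$ be the event that $t$ is vacant, and let $s\le t$ be in $\mathbb D$. The frogs starting in $(0,s)$ and those starting in $[s,t)$ are independent. Hence the probability that none of the latter covers $t$ is $\mathbb P(V_t)\mathcal K(s,t)$. So, for every event $A\subset V_s$ determined by the frogs starting in $(0,s)$,
$$\mathbb P(A\cap V_t)=\mathbb P(A)\,\mathbb P(V_t)\,\mathcal K(s,t). \tag{9}$$

Let $B\subset\mathbb D$ be finite and nonempty, and let $\pi(B)$ be the probability that $B$ contains a vacant point. For a probability measure $\sigma$ on $B$, put $Z=\sum_t\sigma(t)\mathbf 1_{V_t}/\mathbb P(V_t)$. Then $\mathbb EZ=1$, and (9) gives $\mathbb EZ^2=\sum\mathcal K(s,t)\sigma(s)\sigma(t)$. By Cauchy–Schwarz, $\pi(B)\ge\operatorname{Cap}(B)$.

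Conversely, let $\omega(s)$ be the probability that $s$ is the first vacant point of $B$. The total mass of $\omega$ is $\pi(B)$. Decomposing $V_t$ according to this first point and using (9), we get
$$\sum_{s\le t}\omega(s)\mathcal K(s,t)=1\qquad(t\in B).$$
Thus $\sum_{s,t}\mathcal K(s,t)\omega(s)\omega(t)\le2\pi(B)$. Taking $\sigma=\omega/\pi(B)$, we conclude that
$$\operatorname{Cap}(B)\le\pi(B)\le2\operatorname{Cap}(B). \tag{10}$$
By exhaustion, (10) holds for infinite $B\subset\mathbb D$ as well.

Let $U$ be the event that the vacant set is unbounded. On $\mathbb Z$, the integer part of a vacant point $t\ge1$ is vacant. On $\mathbb R$, no $r_i$ is a starting point, so every vacant point lies in a nondegenerate vacant interval. In both cases
$$\mathbb P(U)=\lim_{T\to\infty}\pi(\mathbb D\cap[T,\infty)).$$

The frogs starting in a bounded set do not affect $U$. By Kolmogorov's zero–one law, $\mathbb P(U)\in\{0,1\}$. If $\mathbb P(U)=1$, there is almost surely a vacant point beyond $r_0$, so the model is transient. If $\mathbb P(U)=0$, then with positive probability frog $0$ covers the whole vacant set, so the model is not transient. The theorem now follows from (10). ∎
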